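\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Dual Hardy operator minus identity: a short proof]{A short proof of the best bounds for the dual Hardy operator minus identity on decreasing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Said and Sinnamon determined the sharp upper and lower $L^p$ bounds for $H^*-I$ on nonnegative, nonincreasing functions, where $H^*$ is the dual Hardy operator. A short, self-contained proof of their theorem is given for all $1\le p<\infty$. Differentiating along the truncations $\min(f,\lambda)$ expresses $\|(H^*-I)f\|_p^p/\|f\|_p^p$ as an average of values of a single function of one variable. A reflection shows that this function is extremal at the origin.
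\end{abstract}

\maketitle

\section{Introduction}
Write
$$
Hf(x)=\frac1x\int_0^xf(t)\,dt\quad\text{and}\quad H^*f(x)=\int_x^\infty f(t)\,\frac{dt}t
$$
for the Hardy operator and its dual. By Hardy's inequalities \cite[Theorems 327 and 328]{HLP}, both are bounded on $L^p=L^p(0,\infty)$ for $1<p<\infty$. By Tonelli's theorem, $H^*$ is also bounded on $L^1$. Nothing else from the literature is needed in the proofs below.

The sharp bounds for $H-I$ on nonnegative, nonincreasing functions are due to Kruglyak and Setterqvist \cite{KS}, Boza and Soria \cite{BoSo}, and Kolyada \cite{Ko}: for $1<p<\infty$, the ratio $\|(H-I)f\|_p/\|f\|_p$ lies between $(p-1)^{-1}$ and $(p-1)^{-1/p}$. For $H^*-I$, Ben Said, Boza and Soria \cite{ABS} found the sharp upper bound when $p=1$ and when $p\ge2$. Their conjecture for $1<p<2$ involved the number
$$
C_p=\|(H^*-I)\chi_{(0,1)}\|_p^p=\int_0^1|1+\ln x|^p\,dx.
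$$
Ben Said and Sinnamon proved the conjecture and found the lower bounds as well. Ben Said and Gogatishvili \cite{AG} have since used their result to settle the corresponding conjecture for sequences.

\begin{theorem}[{\cite[Theorem 1.2]{AS}}]\label{main}
Suppose $1\le p<\infty$ and $f\in L^p$ is nonnegative and nonincreasing. Then
\begin{align}
(p-1)\|f\|_p&\le\|(H^*-I)f\|_p\le C_p^{1/p}\|f\|_p&&\text{for }1\le p\le2,\label{U1}\\
C_p^{1/p}\|f\|_p&\le\|(H^*-I)f\|_p\le(p-1)\|f\|_p&&\text{for }2\le p<\infty.\label{U2}
\end{align}
None of the four constants can be improved.
\end{theorem}

The difficulty lies in the two bounds involving $C_p$. In \cite{AS} they are reduced to step functions, the contribution of each step is computed, and the sum is made to telescope by a convexity lemma. That lemma rests on a second-derivative analysis of two successive auxiliary functions. The case $p=1$ and the two bounds involving $p-1$ are taken from earlier work.

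The proof given here starts from a simple observation. On the set where $f>\lambda$, the operator $H^*-I$ sends $\min(f,\lambda)$ and $\lambda\chi_{\{f>\lambda\}}$ to functions that differ by a nonnegative constant. With the chain rule, this gives an exact formula for $\|(H^*-I)f\|_p^p$, namely \eqref{identity} below, with no approximation of $f$. What remains is to find the sign of one integral, and this is done by folding $[-1,0]$ onto $[0,1]$. These two steps are the contribution of this note; see Lemma \ref{fold} and Theorem \ref{cp}. Remark \ref{compare} relates them to the lemma of \cite{AS}. The layer cake decomposition that we use is standard; see \cite{Ca} for a recent application to a sharp inequality for $H$.

The bounds involving $p-1$ are proved in Theorem \ref{pminus1}, so that no part of Theorem \ref{main} has to be quoted. The method there is not new. Lemma \ref{point} is a form of Burkholder's pointwise inequality \cite{Bu}, and such inequalities have been applied to $H-I$, its dual and their discrete versions in \cite{Ba,St,J,Si}. The argument of Sinnamon \cite{Si} is the closest to ours.

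The last section deals with functions that do not belong to $L^p$.

\begin{remark}
The hypothesis $f\in L^p$ is not written in the statement in \cite{AS}, but some restriction is necessary. The function $f(x)=1/x$ has $(H^*-I)f=0$ and $\|f\|_p=\infty$, so it violates the lower bounds for every $p>1$. Proposition \ref{outside} identifies all such exceptions and shows that \eqref{U1} and \eqref{U2} hold for every other nonnegative, nonincreasing function.
\end{remark}

\section{Main results}
Put $T=H^*-I$ and $k(x)=-1-\ln x$. For $a>0$,
\begin{equation}\label{Tchi}
T\chi_{(0,a)}(x)=k(x/a)\chi_{(0,a)}(x),\quad\text{so}\quad\|T\chi_{(0,a)}\|_p^p=C_pa.
\end{equation}
Fix $\sigma\in\{-1,1\}$ with $\sigma(p-2)\ge0$; either choice is allowed when $p=2$. Then \eqref{U1} and \eqref{U2} take the common form
$$
\sigma C_p\|f\|_p^p\le\sigma\|Tf\|_p^p\le\sigma(p-1)^p\|f\|_p^p.
$$
For $p>1$, let $\psi(z)=|z|^{p-1}\sgn z$, so that $|z|^p$ has the continuous derivative $p\psi(z)$.

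Truncated powers will show that $p-1$ cannot be improved.

\begin{lemma}\label{test}
For $1\le p<q$, let $u_q(x)=x^{-1/q}\chi_{(0,1)}(x)$. Then $\|Tu_q\|_p/\|u_q\|_p\to p-1$ as $q\to p^+$.
\end{lemma}
\begin{proof}
We have $Tu_q=(q-1)u_q-q\chi_{(0,1)}$ and $\|u_q\|_p^p=q/(q-p)\to\infty$. Apply the triangle inequality.
\end{proof}

The bounds involving $p-1$ come from integrating a pointwise inequality.

\begin{lemma}\label{point}
Let $p>1$ and $\beta=p(1-1/p)^{p-1}$. For all $y,v\ge0$,
$$
\sigma\big(|y-v|^p-(p-1)^pv^p-\beta(y^p-py^{p-1}v)\big)\le0.
$$
\end{lemma}
\begin{proof}
By homogeneity and continuity we may take $y=1$. The left side is then a function of $v$ that vanishes at $1/p$ and has derivative $p\sigma(\beta-W(v))$, where
$$
W(v)=\psi(1-v)+(p-1)^pv^{p-1}.
$$
Now $W(0)=1$, $W(1/p)=\beta$, and $\sigma\le\sigma\beta$ by Bernoulli's inequality. The function $\sigma W$ is convex on $[0,1]$. It is nondecreasing on $[1,\infty)$, since for $v>1$,
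$$
\sigma W'(v)=\sigma(p-1)\big((p-1)^pv^{p-2}-(v-1)^{p-2}\big)\ge0.
$$
Hence $\sigma W\le\sigma\beta$ on $[0,1/p]$ and $\sigma W\ge\sigma\beta$ on $[1/p,\infty)$. So the left side is largest at $v=1/p$.
\end{proof}

\begin{theorem}\label{pminus1}
If $1\le p<\infty$ and $0\le f\in L^p$, then $\sigma\|Tf\|_p^p\le\sigma(p-1)^p\|f\|_p^p$. The constant is optimal, even among nonincreasing functions.
\end{theorem}
\begin{proof}
Optimality follows from Lemma \ref{test}, and the inequality is trivial when $p=1$. Let $p>1$ and $F=H^*f\in L^p$. Since $F'(t)=-f(t)/t$ almost everywhere and $F$ vanishes at infinity, $F(x)^p=p\int_x^\infty F(t)^{p-1}f(t)\,dt/t$. Integrating in $x$ gives
$$
\int_0^\infty F^p=p\int_0^\infty F^{p-1}f.
$$
Now put $y=F(x)$ and $v=f(x)$ in Lemma \ref{point} and integrate. The term containing $\beta$ disappears.
\end{proof}

We turn to the bounds involving $C_p$. The next lemma is the only estimate they require when $p>1$.

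\begin{lemma}\label{fold}
Let $p>1$ and
$$
m(s)=\int_0^1k(x)\,\psi(k(x)+s)\,dx.
$$
Then $\sigma m(s)\ge\sigma m(0)=\sigma C_p$ for all $s\ge0$.
\end{lemma}
\begin{proof}
Clearly $m(0)=C_p$. Fix $s\ge0$ and let
$$
D(z)=\sigma\big(\psi(z+s)-\psi(z)\big)-c=(p-1)\int_0^s\sigma|z+t|^{p-2}\,dt-c,
$$
with the constant $c$ chosen to make $D(1)=0$. Since $\sigma r^{p-2}$ is a nondecreasing function of $r>0$, the integral shows that
$$
D(z)\ge0\quad\text{for }z\ge1,\qquad D(-z)\le D(z)\le0\quad\text{for }0\le z\le1.
$$
Substitute $z=k(x)$ in the definition of $m$. The constant $c$ has no effect, because $\int_{-1}^\infty ze^{-z}\,dz=0$. Discarding $z>1$ and folding $[-1,0]$ onto $[0,1]$, we get
\begin{align*}
e\sigma\big(m(s)-m(0)\big)=\int_{-1}^\infty zD(z)e^{-z}\,dz
&\ge\int_0^1z\big(D(z)e^{-z}-D(-z)e^z\big)\,dz\\
&\ge\int_0^1zD(z)(e^{-z}-e^z)\,dz\ge0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{cp}
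If $1\le p<\infty$ and $f\in L^p$ is nonnegative and nonincreasing, then $\sigma C_p\|f\|_p^p\le\sigma\|Tf\|_p^p$. Equality holds for $f=\chi_{(0,1)}$, so the constant is optimal.
\end{theorem}
\begin{proof}
The statement about equality is \eqref{Tchi}. For $\lambda>0$, the set $E_\lambda=\{f>\lambda\}$ is either empty or an interval with left endpoint $0$. Call its length $a(\lambda)$. Let $f_\lambda=\min(f,\lambda)=\int_0^\lambda\chi_{E_t}\,dt$, with $f_\infty=f$, and let $G=H^*f+f\in L^p$. By Tonelli's theorem, for $x>0$ and $0<\lambda\le\infty$,
\begin{equation}\label{layers}
Tf_\lambda(x)=\int_0^\lambda T\chi_{E_t}(x)\,dt\quad\text{and}\quad\int_0^\infty|T\chi_{E_t}(x)|\,dt\le G(x)<\infty.
\end{equation}
If $p=1$, then \eqref{layers} and \eqref{Tchi} give $\|Tf\|_1\le\int_0^\infty C_1a(t)\,dt=C_1\|f\|_1$, as required.

Let $p>1$. By \eqref{layers} and the chain rule in $\lambda$,
$$
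|Tf(x)|^p=p\int_0^\infty\psi(Tf_\lambda(x))\,T\chi_{E_\lambda}(x)\,d\lambda.
$$
We integrate this in $x$. Fubini's theorem applies because, by \eqref{layers}, the absolute value of the integrand has $\lambda$-integral at most $G(x)^p$.

Only those $\lambda$ with $a=a(\lambda)>0$ contribute. For such $\lambda$, the function $T\chi_{E_\lambda}(x)$ equals $k(x/a)$ on $(0,a)$ and vanishes on $(a,\infty)$. Also, $f_\lambda=\lambda$ on $(0,a)$ and $f_\lambda=f$ on $(a,\infty)$. Thus, for $0<x<a$,
$$
Tf_\lambda(x)=\lambda\ln(a/x)+H^*f(a)-\lambda=\lambda\big(k(x/a)+s_\lambda\big),\quad\text{where }s_\lambda=\frac{H^*f(a)}\lambda\ge0.
$$
The $x$-integral is therefore $\lambda^{p-1}a(\lambda)m(s_\lambda)$, and
\begin{equation}\label{identity}
\|Tf\|_p^p=\int_0^{\sup f}m(s_\lambda)\,p\lambda^{p-1}a(\lambda)\,d\lambda.
\end{equation}
Since $\|f\|_p^p=\int_0^{\sup f}p\lambda^{p-1}a(\lambda)\,d\lambda$, Lemma \ref{fold} finishes the proof.
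\end{proof}

Theorems \ref{pminus1} and \ref{cp} together prove Theorem \ref{main}.

\begin{remark}\label{compare}
The function studied in \cite[Lemma 2.3]{AS} can be written as $h(r)=\int_0^1|k(x)+r|^p\,dx$, and
$$
\frac d{d\lambda}\big(\lambda^ph(u/\lambda)\big)=p\lambda^{p-1}m(u/\lambda).
$$
So Lemma \ref{fold} is the infinitesimal form of that lemma, and \eqref{identity} takes the place of the telescoping sum in \cite{AS}. The gain comes from leaving $m$ as an integral against $k$, whose mean value zero can then be used directly.
\end{remark}

\section{Behavior outside \texorpdfstring{$L^p$}{Lp}}
Let $f:(0,\infty)\to[0,\infty)$ be nonincreasing with $\|f\|_p=\infty$. The upper bounds in Theorem \ref{main} are then trivial. So is the lower bound for $p=1$, with the convention $0\cdot\infty=0$. For $p>1$, the lower bounds say that $Tf\notin L^p$, and the following proposition decides when this is true.

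\begin{proposition}\label{outside}
Let $1<p<\infty$ and let $f:(0,\infty)\to[0,\infty)$ be nonincreasing. Then $Tf\in L^p$ if and only if $f(x)-c/x$ is in $L^p$ for some $c\ge0$.
\end{proposition}
\begin{proof}
The condition is sufficient because $T$ annihilates $1/x$ and is bounded on $L^p$. Conversely, suppose $g=Tf\in L^p$. Then $F=H^*f$ is finite and locally absolutely continuous, and $(xF(x))'=g(x)$ almost everywhere. Since $g$ is integrable near $0$, we have $xF(x)=c+\int_0^xg$, where $c=\lim_{x\to0^+}xF(x)\ge0$. Hence $f-c/x=Hg-g\in L^p$.
\end{proof}

Thus, for $p>1$, the only nonnegative, nonincreasing functions for which \eqref{U1} or \eqref{U2} fails are those of the form $c/x+u(x)$ with $c>0$ and $u\in L^p$. None of these is integrable on $(0,1)$. In particular, Theorem \ref{main} holds for every nonnegative, nonincreasing $f$ for which $Hf$ is finite.

\end{document}
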